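\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{observation}[lemma]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathrm{Ent}}

\begin{document}

\title{Sharp Norm Bounds for Graph Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $t$-spanner is a subgraph that stretches no distance by a factor larger than $t$, and its $\ell_p$-norm is the $\ell_p$-norm of its degree vector. Chlamt\'a\v{c}, Dinitz and Robinson proved that the greedy $(2k-1)$-spanner of an $n$-vertex graph has $\ell_p$-norm $O(k)\cdot\max(n,n^{1/p+1/k})$. We strengthen this theorem in two ways. First, we prove the bound $\max(n,n^{1/p+1/k})+n^{1/p}$, with no hidden constant, for all $n$, $k\ge2$ and $p\ge1$. At the threshold $p=k/(k-1)$ this determines the worst-case norm to be $(1+o(1))n$. Second, we show that the change of behavior at this threshold is caused by a single forest. Once a suitable forest is set aside, the rest of the spanner has $\ell_p$-norm at most $n^{1/p+1/k}+2n^{1/p}$ for every $p\le k/\lfloor (k-1)/2\rfloor$, an endpoint at least twice the threshold. For stretch $5$, $9$ and $13$, both this range of $p$ and the leading constant are optimal, without assuming the Erd\H{o}s girth conjecture.
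\end{abstract}

\section{Introduction}

A spanner replaces a graph by a cheaper subgraph with nearly the same metric. Formally, let $G=(V,E)$ be an $n$-vertex graph with positive edge lengths. A spanning subgraph $H$ is a \emph{$t$-spanner} of $G$, or a spanner of \emph{stretch} $t$, if the distance in $H$ between any two vertices is at most $t$ times their distance in $G$. The notion comes from distributed computing~\cite{PS89,PU89}. Alth\"ofer et al.~\cite{ADDJS93} showed that a greedy algorithm always finds a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges.

The number of edges says nothing about how evenly they are shared among the vertices. For this reason Chlamt\'a\v{c}, Dinitz and Robinson proposed measuring a spanner by $\|H\|_p$, the $\ell_p$-norm of its degree vector. Their main theorem is the following, where we display the dependence on $k$ given by their proof.

\begin{theorem}[\cite{CDR19}]\label{thm:CDR}
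For all $k\ge2$ and $p\ge1$, the greedy $(2k-1)$-spanner $H$ of an $n$-vertex graph satisfies $\|H\|_p\le O(k)\cdot\max(n,n^{1/p+1/k})$.
\end{theorem}

The two terms agree at the \emph{threshold} $p_k=k/(k-1)$, and the case $p=p_k$ implies all the others. The same authors went on to study approximation algorithms for this objective~\cite{CDR19b}.

Theorem~\ref{thm:CDR} uses only the fact that $H$ has girth at least $2k+1$, and in this form the question has also been studied in extremal graph theory. F\"uredi and K\"undgen~\cite{FK06} found such a threshold for general forbidden bipartite subgraphs, with a logarithmic loss at the threshold itself. The strongest bounds that we know of at and near $p_k$ are due to Gao, Liu, Ma and Pikhurko~\cite{GLMP24}. Their results give $\|H\|_p\le(1+o(1))n$ for fixed $p>p_k$ (see also~\cite{HLL26} for exact results on degree powers). At the threshold they prove $\|H\|_{p_k}^{p_k}\le765\,n^{p_k}$ for $k\ge3$ and large $n$, assuming only that $H$ has no even cycle of length at most $2k$. At the other end, the Moore bound of Alon, Hoory and Linial~\cite{AHL02} gives $\|H\|_1\le n^{1+1/k}+n$.

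The exponents in Theorem~\ref{thm:CDR} cannot be lowered without refuting the Erd\H{o}s girth conjecture~\cite{Erd64}, but two questions remain. What is the true bound at the threshold, where stars and nearly regular graphs compete? And above the threshold, how much of the spanner is responsible for the failure of the bound $n^{1/p+1/k}$?

\subsection{Our Results and Techniques}

We answer both questions. Our upper bounds hold for every graph of girth at least $2k+1$, so they apply to the greedy $(2k-1)$-spanner of every graph, with arbitrary edge lengths. We write $d(v)$ for the degree of $v$ and $x_+=\max(x,0)$.

\subsubsection{A Sharp Upper Bound}

Our first result replaces the factor $O(k)$ in Theorem~\ref{thm:CDR} by $1$, at the cost of an additive term.

\begin{theorem}\label{thm:sharp}
Let $k\ge2$ be an integer, and let $H$ be an $n$-vertex graph of girth at least $2k+1$. Then
\begin{equation}\label{eq:sharp}
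\sum_{v}(d(v)-1)_+^{k/(k-1)}\le n^{k/(k-1)}.
\end{equation}
Consequently, $\|H\|_p\le\max(n,n^{1/p+1/k})+n^{1/p}$ for all $p\ge1$.
\end{theorem}

A star is its own only spanner and has norm at least $n-1$. So for every fixed $k$ the worst-case norm at the threshold is $(1+o(1))n$: for spanners, the constant $765$ can be replaced by $1+o(1)$, and by nothing smaller. At $p=1$ the theorem returns exactly the bound $n^{1+1/k}+n$ above. We do not know whether the leading constant is optimal for $p<p_k$, but any improvement there would also improve the leading constant of the Moore bound.

The proof uses the non-backtracking random walk of~\cite{AHL02}. There, the degrees along the walk are averaged logarithmically, which loses track of rare vertices of very large degree. We instead prove an inequality for the degrees along each individual walk, and take expectations afterwards. No partition of the vertices by degree is needed.

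\subsubsection{Beyond the Threshold}

For $p>p_k$ a star already violates the bound $O(n^{1/p+1/k})$. Our second result says that, for a long range of larger $p$, forests are the only obstruction. Let
\[
q_k=\frac{k}{\lfloor (k-1)/2\rfloor}=
\begin{cases}2k/(k-1)&\text{if $k$ is odd,}\\ 2k/(k-2)&\text{if $k$ is even,}\end{cases}
\]
where $q_2=\infty$. Note that $q_k\ge2p_k>2$.

\begin{theorem}\label{thm:forest}
Let $k\ge2$ be an integer, and let $H$ be an $n$-vertex graph of girth at least $2k+1$. There is a forest $F\subseteq H$ such that the graph $H-F$, obtained by deleting the edges of $F$, satisfies
\[
\|H-F\|_p\le n^{1/p+1/k}+2n^{1/p}\qquad\text{for all }1\le p\le q_k.
\]
\end{theorem}

Thus, in all of these norms, $H-F$ is no more expensive than a graph with every degree equal to $n^{1/k}+2$. For example, its $\ell_2$-norm is $O(n^{1/2+1/k})$, whereas Theorem~\ref{thm:CDR} gives only a linear bound. Since $\|F\|_p\le2n$, Theorem~\ref{thm:forest} also implies Theorem~\ref{thm:CDR}. In Appendix~\ref{app:tight} we show that for $k\in\{3,5,7\}$ neither the endpoint $q_k$ nor the leading constant can be improved. This includes $k=7$, for which the girth conjecture is open.

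The proof also gives a bound for the whole spanner when the input has no vertex of nearly linear degree.

\begin{corollary}\label{cor:degree}
Let $k\ge2$, and let $G$ have $n$ vertices and maximum degree at most $\Delta$. The greedy $(2k-1)$-spanner $H$ of $G$ satisfies
\[
\|H\|_p\le n^{1/p}\left(n^{1/k}+\Delta^{1-1/p}+1\right)\qquad\text{for all }1\le p\le q_k.
\]
\end{corollary}

Under the girth conjecture this is tight up to a constant whenever $n^{1/k}\le\Delta<n$. For fixed $k$, interpolating between Theorem~\ref{thm:CDR} and $\|H\|_\infty\le\Delta$ gives $O(n^{p_k/p}\Delta^{1-p_k/p})$. That is polynomially weaker for every finite $p\in(p_k,q_k]$ when $n^{1/k+\varepsilon}\le\Delta\le n^{1-\varepsilon}$. For instance, with stretch $5$, $p=3$ and $\Delta=\sqrt n$, the bound drops from $O(n^{3/4})$ to $O(n^{2/3})$.

The closest earlier work here is Hoory's Moore bound for unbalanced bipartite graphs~\cite{Hoo02}; see also Naor and Verstra\"ete~\cite{NV05}. The exponent $q_k$ is implicit in those bounds. Summing them over dyadic degree classes gives Corollary~\ref{cor:degree} up to a factor depending on $p$ and $k$ when $p<q_k$, and up to a logarithmic factor when $p=q_k$. What is new is the endpoint, the leading constant, and the fact that one forest suffices.

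We obtain these from a vertex-weighted bipartite Moore bound (Theorem~\ref{thm:weighted}), which treats all degree scales at once. Following Babu and Radhakrishnan~\cite{BR10}, we count non-backtracking walks by entropy. The main difficulty is that our walk must use the edges with prescribed, very unequal frequencies, and must never backtrack. The weighted bound has an error term which, by duality, allows each vertex to discard one edge. These edges form the forest.

\subsection{Outline}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:warmup} sets up the random walk argument and carries it out for stretch $3$ and $5$. We prove Theorem~\ref{thm:sharp} in Section~\ref{sec:upper}, and Theorem~\ref{thm:forest} and Corollary~\ref{cor:degree} in Section~\ref{sec:forest}, which can be read independently of Sections~\ref{sec:warmup} and~\ref{sec:upper}. The matching examples are in Appendix~\ref{app:tight}.

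\section{Definitions and Preliminaries}\label{sec:prelim}

Graphs are finite and simple. We write $N(v)$ for the set of neighbors of $v$, and $N(S)=\bigcup_{v\in S}N(v)$. A subscript, as in $d_F(v)$, specifies the graph when necessary. The length of a walk or cycle is its number of edges, and the \emph{girth} is the length of a shortest cycle (infinite for a forest). A maximum over the empty set is $0$. For $y\in\mathbb R^n$ and $1\le p\le q\le\infty$ we use the standard inequalities
\begin{equation}\label{eq:norms}
\|y\|_q\le\|y\|_p\le n^{1/p-1/q}\|y\|_q.
\end{equation}

The \emph{greedy $(2k-1)$-spanner} is built by scanning the edges from shortest to longest. An edge is kept if the edges kept so far do not connect its endpoints within $2k-1$ times its length. The result has girth at least $2k+1$, since the last edge scanned on a shorter cycle would have been rejected~\cite{ADDJS93}.

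A walk is \emph{non-backtracking} if it never uses the same edge twice in a row. Let $\omega_j$ be the number of non-backtracking walks of length $j$, with the two directions counted separately. The girth enters our proofs only through the following standard fact.

\begin{observation}\label{obs:walks}
In an $n$-vertex graph of girth at least $2k+1$, a non-backtracking walk of length at most $k$ is determined by its first and last vertices. In particular, $\omega_1+\dots+\omega_k\le n^2$.
\end{observation}
\begin{proof}
A non-backtracking walk that repeats a vertex contains a cycle, so the walks in question are paths. Two distinct such paths with the same ends would contain a cycle of length at most $2k$ in their union.
\end{proof}

\section{Warmup: Stretch $3$ and $5$}\label{sec:warmup}

We first reduce~\eqref{eq:sharp}, for every $k\ge2$, to a statement about a single walk. We then check the two smallest cases. Throughout this section and the next, $H$ has $n$ vertices and girth at least $2k+1$, and $m=k-1$, so that $p_k=1+1/m$.

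\subsection{Reduction to a Single Walk}

\begin{lemma}\label{lem:leaves}
It suffices to prove~\eqref{eq:sharp} for graphs of minimum degree at least $2$.
\end{lemma}
\begin{proof}
Inequality~\eqref{eq:sharp} says that the vector $((d(v)-1)_+)_v$ has $\ell_{p_k}$-norm at most $n$. Deleting a vertex of degree at most $1$ removes a zero coordinate, and lowers at most one other coordinate, by at most $1$. So the norm drops by at most $1$, while $n$ drops by exactly $1$. The lemma follows by induction on $n$, the case $n=0$ being trivial.
\end{proof}

Assume now that $H$ has minimum degree at least $2$, and let $D=\sum_v d(v)$. Choose a directed edge $(X_0,X_1)$ uniformly at random. For $1\le i\le m$, choose $X_{i+1}$ uniformly from $N(X_i)\setminus\{X_{i-1}\}$. A directed edge leaving $v$ has $d(v)-1$ possible predecessors, each of which leads to it with probability $1/(d(v)-1)$. Hence every $(X_i,X_{i+1})$ is a uniform directed edge, and $\Pr[X_i=v]=d(v)/D$.

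Let $a_i=d(X_i)$ for $1\le i\le m$, and define
\begin{equation}\label{eq:defs}
A=\frac1m\sum_{i=1}^m\frac{(a_i-1)^{1+1/m}}{a_i},\qquad
\mu=\frac1m\sum_{i=1}^m\frac1{a_i},\qquad
\Pi=\prod_{i=1}^m(a_i-1).
\end{equation}
Each non-backtracking walk of length $k$ is chosen with probability $1/(D\Pi)$. Together with the distribution of $X_i$, this gives
\begin{equation}\label{eq:means}
D\,\E[A]=\sum_v(d(v)-1)^{p_k},\qquad D\,\E[\mu]=n,\qquad D\,\E[\Pi]=\omega_k.
\end{equation}

\begin{lemma}\label{lem:reduction}
Let $Q$ be a random variable such that $A^m\le\mu^{m-1}Q$ always holds and $D\,\E[Q]\le n^2$. Then $H$ satisfies~\eqref{eq:sharp}.
\end{lemma}
\begin{proof}
By H\"older's inequality and~\eqref{eq:means},
\[
\sum_v(d(v)-1)^{p_k}=D\,\E[A]\le(D\,\E[\mu])^{(m-1)/m}(D\,\E[Q])^{1/m}\le n^{(m+1)/m}.\qedhere
\]
\end{proof}

\subsection{The Two Smallest Cases}

\begin{lemma}\label{lem:small}
Inequality~\eqref{eq:sharp} holds for $k=2$ and $k=3$.
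\end{lemma}
\begin{proof}
By Lemma~\ref{lem:leaves} we may assume that the minimum degree is at least $2$. For $k=2$ this is the classical count $\sum_v(d(v)-1)^2\le\sum_vd(v)(d(v)-1)=\omega_2\le n^2$.

For $k=3$ we have $A=\frac12\sum_{i=1}^2a_i^{1/2}(1-1/a_i)^{3/2}$. By Cauchy--Schwarz,
\[
A^2\le\frac{a_1+a_2}{2}\cdot\frac12\sum_{i=1}^2\left(1-\frac1{a_i}\right)^3\le\frac{a_1+a_2}{2}(1-\mu)=\mu\cdot a_1a_2(1-\mu).
\]
Take $Q=a_1a_2(1-\mu)=\Pi+\frac12(a_1-1)+\frac12(a_2-1)$. Then $D\,\E[Q]=\omega_3+\omega_2\le n^2$ by Observation~\ref{obs:walks}, so Lemma~\ref{lem:reduction} applies.
\end{proof}

\section{Upper Bound: General Stretch}\label{sec:upper}

For $k\ge4$ we will show that Lemma~\ref{lem:reduction} applies with $Q=\Pi$. This is a statement about real numbers $a_1,\dots,a_m\ge2$, and it is easiest to handle in terms of the reciprocals $x_i=1/a_i$.

\subsection{Inequalities for a Single Walk}

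We begin with a smoothing lemma. Its first part is a variant of Ky Fan's inequality (see~\cite{BB61}), for which we claim no novelty. We prove both parts together.

\begin{lemma}\label{lem:smooth}
Let $m\ge3$, let $x_1,\dots,x_m\in(0,\frac12]$ have mean $\mu$, and let
\[
\Psi=\left(\frac1m\sum_{i=1}^m\frac1{x_i}\right)\prod_{i=1}^m\frac{x_i}{1-x_i},\qquad
\Gamma=\frac1m\sum_{i=1}^m\frac1{1-x_i}.
\]
\begin{enumerate}
\item[(a)] We have $\Psi/\Gamma\le\mu^{m-1}/(1-\mu)^{m-1}$.
\item[(b)] If $\mu\le3/10$, then $\Psi\le\mu^{m-1}/(1-\mu)^m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts are equalities when all $x_i$ equal $\mu$. Otherwise, relabel so that $x_1<\mu<x_2$, and replace these two numbers by $\mu$ and $x_1+x_2-\mu$. This step stays in $(0,\frac12]$, preserves $\sigma=x_1+x_2$, and increases $\tau=x_1x_2$. After at most $m$ steps all the numbers equal $\mu$. So it suffices to show that the left sides are nondecreasing in $\tau$ when $\sigma$ and $x_3,\dots,x_m$ are fixed.

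Let $S=\sum_{i\ge3}1/x_i$ and $T=\sum_{i\ge3}1/(1-x_i)$. Up to positive factors that depend only on $x_3,\dots,x_m$, the quantities $\Psi/\Gamma$ and $\Psi$ are, respectively,
\[
\frac{\sigma+S\tau}{2-\sigma+T(1-\sigma)+T\tau}\qquad\text{and}\qquad\frac{\sigma+S\tau}{1-\sigma+\tau}.
\]
The derivative of the first in $\tau$ has the sign of $S(2-\sigma+T(1-\sigma))-\sigma T$. Since $\sigma\le1$, this is at least $S-T\ge0$, which proves (a).

The derivative of the second has the sign of $S(1-\sigma)-\sigma$. Suppose that $\mu\le3/10$, so that $\sigma\le\mu+\frac12\le\frac45$. If $m\ge4$, then $S\ge4$, and $S(1-\sigma)\ge\frac45\ge\sigma$. If $m=3$, then $\sigma+x_3=3\mu<1$, and $S(1-\sigma)=(1-\sigma)/x_3>1>\sigma$. This proves (b).
\end{proof}

We can now prove the inequality that we need.

\begin{lemma}\label{lem:pointwise}
Let $m\ge3$ and $a_1,\dots,a_m\ge2$. The quantities in~\eqref{eq:defs} satisfy $A^m\le\mu^{m-1}\Pi$.
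\end{lemma}
\begin{proof}
Let $x_i=1/a_i$ and $\bar a=\frac1m\sum_ia_i$. Then $A=\frac1m\sum_ia_i^{1/m}(1-x_i)^{(m+1)/m}$. Two applications of H\"older's inequality give
\begin{align*}
A^m&\le\bar a\left(\frac1m\sum_i(1-x_i)^{\frac{m+1}{m-1}}\right)^{m-1}
\le\bar a\left(\frac1m\sum_i(1-x_i)^2\right)^{2}\left(\frac1m\sum_i(1-x_i)\right)^{m-3},
\end{align*}
where the second uses $\frac{m+1}{m-1}=2\cdot\frac2{m-1}+\frac{m-3}{m-1}$. On $[0,\frac12]$ we have $(1-x)^2\le1-\frac32x$. Since $\bar a/\Pi$ is the quantity $\Psi$ of Lemma~\ref{lem:smooth}, we obtain
\begin{equation}\label{eq:APi}
A^m/\Pi\le\Psi\cdot\left(1-\tfrac32\mu\right)^2(1-\mu)^{m-3}.
\end{equation}

If $\mu\le3/10$, we use
\[
(1-\mu)^3-\left(1-\tfrac32\mu\right)^2=\mu^2\left(\tfrac34-\mu\right)\ge0.
\]
The right side of~\eqref{eq:APi} is then at most $\Psi(1-\mu)^m$, which is at most $\mu^{m-1}$ by Lemma~\ref{lem:smooth}(b).

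Otherwise $3/10<\mu\le1/2$. On $[0,\frac12]$ we have $1/(1-x)\le1+2x$, so $\Gamma\le1+2\mu$. By Lemma~\ref{lem:smooth}(a), the right side of~\eqref{eq:APi} is at most $\mu^{m-1}(1+2\mu)(1-\frac32\mu)^2/(1-\mu)^2$. Finally,
\[
(1+2\mu)\left(1-\tfrac32\mu\right)^2-(1-\mu)^2=\frac\mu4\left(18\mu^2-19\mu+4\right)<0,
\]
because the convex quadratic in parentheses equals $-2/25$ at $\mu=3/10$ and $-1$ at $\mu=1/2$.
\end{proof}

\subsection{Proving Theorem~\ref{thm:sharp}}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Lemma~\ref{lem:small} gives~\eqref{eq:sharp} for $k\le3$. For $k\ge4$, we may assume by Lemma~\ref{lem:leaves} that the minimum degree is at least $2$. We have $A^m\le\mu^{m-1}\Pi$ by Lemma~\ref{lem:pointwise}, and $D\,\E[\Pi]=\omega_k\le n^2$ by Observation~\ref{obs:walks}. So Lemma~\ref{lem:reduction} gives~\eqref{eq:sharp}.

Now let $H$ be any graph as in the theorem, and let $y_v=(d(v)-1)_+$. We have shown that $\|y\|_{p_k}\le n$. By~\eqref{eq:norms}, $\|y\|_p\le n$ for $p\ge p_k$, and $\|y\|_p\le n^{1+1/p-1/p_k}=n^{1/p+1/k}$ for $p\le p_k$. Since $d(v)\le y_v+1$, we have $\|H\|_p\le\|y\|_p+n^{1/p}$.
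\end{proof}

\begin{remark}
Theorem~\ref{thm:sharp} also improves the constant of~\cite{GLMP24} under the weaker hypothesis used there. Suppose that $H$ has no even cycle of length at most $2k$. The edges of a maximum cut form a graph of girth at least $2k+2$, in which every vertex keeps at least half of its degree. So $\|H\|_{p_k}\le2(n+n^{1-1/k})$. For fixed $k\ge3$, this replaces $765$ by $2^{p_k}+o(1)\le2\sqrt2+o(1)$.
\end{remark}

\section{Removing a Forest}\label{sec:forest}

We now turn to Theorem~\ref{thm:forest}. Fix $k\ge2$, and let
\[
\alpha=\lfloor k/2\rfloor+1,\qquad\beta=\lceil k/2\rceil,\qquad r=k/\alpha,\qquad q=q_k.
\]
Thus $\alpha$ and $\beta$ count the even and the odd numbers in $\{0,\dots,k\}$. Since $q=k/(\beta-1)$, we have
\begin{equation}\label{eq:exponents}
\frac1r+\frac1q=1\qquad\text{and}\qquad\frac\beta k=\frac1q+\frac1k.
\end{equation}
Most of the work goes into the following inequality.

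\begin{theorem}\label{thm:weighted}
Let $B$ be a bipartite graph with sides $L$ and $R$ and girth at least $2k+1$. For every $z\in\mathbb R_{\ge0}^L$,
\[
\sum_{v\in L}z_v(d(v)-1)\le\sum_{u\in R}\max_{v\in N(u)}z_v+|R|^{\beta/k}\|z\|_r.
\]
\end{theorem}

Taking all $z_v=1$ gives $|E(B)|\le|L|+|R|+|L|^{\alpha/k}|R|^{\beta/k}$, a form of the unbalanced Moore bound~\cite{Hoo02}. We construct the required random walk in Section~\ref{sec:walks}, prove Theorem~\ref{thm:weighted} in Section~\ref{sec:cores}, and extract the forest in Section~\ref{sec:round}.

\subsection{Structural Lemmas for Weighted Walks}\label{sec:walks}

A walk that does not backtrack cannot use one edge at a vertex more often than all the other edges at that vertex together. We therefore restrict the edge frequencies as follows.

\begin{definition}
Given nonnegative edge weights $w$, let $W(x)$ be the sum, and $M(x)$ the maximum, of the weights of the edges at a vertex $x$. We call $w$ \emph{balanced} if at every vertex $x$ with $M(x)>0$, at least two edges have weight $M(x)$.
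\end{definition}

The first lemma pairs up the edges at one vertex almost independently, without ever pairing an edge with itself. Logarithms are natural, and terms with a zero coefficient are omitted from sums.

\begin{lemma}\label{lem:coupling}
Let $w_1,\dots,w_s>0$ have sum $W$ and maximum $M$, and suppose that the maximum is attained at least twice. There is a symmetric nonnegative matrix $(c_{ij})$ with zero diagonal and row sums $w_1,\dots,w_s$ such that
\[
\sum_{i\ne j}c_{ij}\ln\frac{c_{ij}}{w_iw_j}\le2M-W\ln W.
\]
\end{lemma}
\begin{proof}
For $0\le t<M^2$, let $\nu(t)\ge2$ be the number of indices $i$ with $w_i^2>t$. For $i\ne j$ define
\[
b_{ij}=\int_0^{\min(w_i,w_j)^2}\frac{dt}{\nu(t)-1},\qquad c_{ij}=\frac{w_iw_j+b_{ij}}{W}.
\]
For each $t<w_i^2$, exactly $\nu(t)-1$ indices $j\ne i$ have $w_j^2>t$. Hence $\sum_{j\ne i}b_{ij}=w_i^2$, and so $\sum_{j\ne i}c_{ij}=(w_i(W-w_i)+w_i^2)/W=w_i$. Moreover $b_{ij}\le w_iw_j$, so $c_{ij}\le2w_iw_j/W$. Using $\ln(1+x)\le x$, we get
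\[
\sum_{i\ne j}c_{ij}\ln\frac{Wc_{ij}}{w_iw_j}\le\sum_{i\ne j}c_{ij}\frac{b_{ij}}{w_iw_j}\le\frac2W\sum_iw_i^2\le2M.
\]
The lemma follows since $\sum_{i\ne j}c_{ij}=W$.
\end{proof}

We use these matrices as the transition rules of a walk, and compare the entropy of the walk with the entropy of its two ends.

\begin{lemma}\label{lem:entropy}
Let $B$ and $z$ be as in Theorem~\ref{thm:weighted}. Let $w$ be a balanced weighting of $B$ such that $w_e\le z_v$ whenever $v\in L$ is an endpoint of $e$. Then
\[
\sum_ew_e-\sum_{x\in L\cup R}M(x)\le|R|^{\beta/k}\|z\|_r.
\]
\end{lemma}
\begin{proof}
The claim is trivial if $w=0$. Otherwise, scale $w$ and $z$ by the same factor so that $\sum_ew_e=1$. Then $w$ is a probability distribution on the edges, and $W$ is a probability distribution on each of $L$ and $R$. Let $h$, $h_L$ and $h_R$ be the Shannon entropies of these three distributions. For a side $S\in\{L,R\}$, let $M_S=\sum_{x\in S}M(x)$. For each vertex $x$ with $W(x)>0$, let $c^x$ be the matrix given by Lemma~\ref{lem:coupling} for the edges of positive weight at $x$.

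Let $S_i=L$ for even $i$ and $S_i=R$ for odd $i$. We define a random walk $X_0,\dots,X_k$ with $X_i\in S_i$ and edges $e_i=X_{i-1}X_i$. Draw $e_1$ from $w$. Given $e_i=e$, whose endpoint in $S_i$ is $x$, let $e_{i+1}=f$ with probability $c^x_{ef}/w_e$. This walk is non-backtracking, since $c^x$ has zero diagonal. Since $c^x$ is symmetric with the prescribed row sums, induction shows that every $e_i$ has distribution $w$, and that $\Pr[e_i=e,\ e_{i+1}=f]=c^x_{ef}$. Writing $\Ent$ for entropy, Lemma~\ref{lem:coupling} gives
\[
\Ent(e_{i+1}\mid e_i)=h-\sum_{x\in S_i}\sum_{e\ne f}c^x_{ef}\ln\frac{c^x_{ef}}{w_ew_f}\ge h-h_{S_i}-2M_{S_i}.
\]
The sequence $e_1,\dots,e_k$ is a Markov chain, and by Observation~\ref{obs:walks} it is determined by $(X_0,X_k)$. Therefore
\[
kh-\sum_{i=1}^{k-1}\left(h_{S_i}+2M_{S_i}\right)\le\Ent(e_1,\dots,e_k)\le\Ent(X_0)+\Ent(X_k)=h_{S_0}+h_{S_k}.
\]
Each side occurs at most $k/2$ times among $S_1,\dots,S_{k-1}$, so
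\begin{equation}\label{eq:entropy}
kh\le\alpha h_L+\beta h_R+k(M_L+M_R).
\end{equation}

We have $h_R\le\ln|R|$. The hypothesis $w_e\le z_v$ gives $h\ge-\sum_{v\in L}W(v)\ln z_v$. Substituting these into~\eqref{eq:entropy}, dividing by $k$, and applying Jensen's inequality, we find
\[
-(M_L+M_R)\le\frac\beta k\ln|R|+\frac1r\sum_{v\in L}W(v)\ln\frac{z_v^r}{W(v)}\le\frac\beta k\ln|R|+\ln\|z\|_r.
\]
Hence $1-M_L-M_R\le\exp(-M_L-M_R)\le|R|^{\beta/k}\|z\|_r$, as required.
\end{proof}

\subsection{The Weighted Moore Bound}\label{sec:cores}

We would like to give each edge the weight $z_v$ of its endpoint in $L$, but this weighting need not be balanced. We repair it by pruning each level set of $z$. Recall that the \emph{$2$-core} of a graph is its largest, possibly empty, subgraph of minimum degree at least $2$. It is obtained by repeatedly deleting vertices of degree at most $1$.

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
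For $t\ge0$, let $L_t=\{v\in L:z_v>t\}$, and let $K_t$ be the $2$-core of the subgraph induced by $L_t\cup N(L_t)$. Deleting a vertex of degree at most $1$ does not decrease the number of edges minus the number of vertices. Therefore
\begin{equation}\label{eq:core}
|E(K_t)|-|V(K_t)|\ge\sum_{v\in L_t}(d(v)-1)-|N(L_t)|.
\end{equation}

The graphs $K_t$ shrink as $t$ grows. So for each edge $e$, the set of $t$ with $e\in E(K_t)$ is an interval $[0,w_e)$, possibly empty. This defines a weighting $w$, and $w_e\le z_v$ if $v\in L$ is an endpoint of $e$. A vertex $x$ lies in $K_t$ exactly when $t<M(x)$. For every such $t$, at least two edges at $x$ have weight greater than $t$. Hence $w$ is balanced.

Integrating~\eqref{eq:core} over $t\ge0$ gives
\[
\sum_ew_e-\sum_{x\in L\cup R}M(x)\ge\sum_{v\in L}z_v(d(v)-1)-\sum_{u\in R}\max_{v\in N(u)}z_v,
\]
and Lemma~\ref{lem:entropy} bounds the left side by $|R|^{\beta/k}\|z\|_r$.
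\end{proof}

\subsection{Proving Theorem~\ref{thm:forest}}\label{sec:round}

Let $H=(V,E)$ have $n$ vertices and girth at least $2k+1$. Suppose that each vertex $u$ sends an amount $f(u,v)\ge0$ to each neighbor $v$, with $\sum_{v\in N(u)}f(u,v)\le1$. We call the vector $x$ of received amounts, $x_v=\sum_{u\in N(v)}f(u,v)$, a \emph{load vector}. We first prove the theorem with a load vector in place of the forest.

\begin{lemma}\label{lem:load}
There is a load vector $x$ such that $y_v=(d(v)-1-x_v)_+$ satisfies $\|y\|_p\le n^{1/p+1/k}$ for all $1\le p\le q$.
\end{lemma}
\begin{proof}
Let $B$ be the bipartite double cover of $H$: its sides are two copies of $V$, and the left copy of $v$ is adjacent to the right copy of $u$ when $uv\in E$. A cycle in $B$ projects to a closed non-backtracking walk in $H$, so $B$ has girth at least $2k+1$.

The load vectors form a compact convex set $\mathcal X$. For $z\ge0$ we have $\max_{x\in\mathcal X}\sum_vz_vx_v=\sum_u\max_{v\in N(u)}z_v$. Let $\mathcal Z=\{z\in\mathbb R^V_{\ge0}:\|z\|_r\le1\}$. By the duality of $\ell_q$ and $\ell_r$, the minimax theorem, and Theorem~\ref{thm:weighted} applied to $B$,
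\begin{align*}
\min_{x\in\mathcal X}\left\|\big((d(v)-1-x_v)_+\big)_v\right\|_q
&=\min_{x\in\mathcal X}\max_{z\in\mathcal Z}\sum_vz_v(d(v)-1-x_v)\\
&=\max_{z\in\mathcal Z}\left(\sum_vz_v(d(v)-1)-\sum_u\max_{v\in N(u)}z_v\right)\le n^{\beta/k}.
\end{align*}
By~\eqref{eq:exponents}, a minimizer $x$ satisfies the claim for $p=q$. By~\eqref{eq:norms}, the same $x$ satisfies it for all smaller $p$.
\end{proof}

It remains to round the load vector.

\begin{lemma}\label{lem:round}
For every load vector $x$ there is a forest $F\subseteq H$ with $d_F(v)\ge\lfloor x_v\rfloor$ for all $v\in V$.
\end{lemma}
\begin{proof}
Every $S\subseteq V$ satisfies $\sum_{v\in S}\lfloor x_v\rfloor\le\sum_{v\in S}x_v\le|N(S)|$. By Hall's theorem, applied with $\lfloor x_v\rfloor$ copies of each $v$, there are pairwise disjoint sets $C_v\subseteq N(v)$ with $|C_v|=\lfloor x_v\rfloor$. Draw an arc from $u$ to $v$ whenever $u\in C_v$. Each vertex has at most one outgoing arc. Let $P$ be the subgraph of $H$ formed by the edges that carry at least one arc. Then $d_P(v)\ge|C_v|$ for all $v$.

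A cycle of $P$ has as many edges as vertices. So each of its edges carries exactly one arc, and each of its vertices has its outgoing arc on the cycle. The cycle is thus recovered by following arcs from any one of its vertices, which shows that the cycles of $P$ are vertex-disjoint. Moreover, if $v$ lies on a cycle, then the edge carrying its outgoing arc carries no arc into $v$, so $d_P(v)\ge|C_v|+1$. Deleting one edge from each cycle gives the required forest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
Take $x$ and $y$ from Lemma~\ref{lem:load}, and $F$ from Lemma~\ref{lem:round}. Every vertex satisfies $d_{H-F}(v)\le d(v)-x_v+1\le y_v+2$. Hence $\|H-F\|_p\le\|y\|_p+2n^{1/p}\le n^{1/p+1/k}+2n^{1/p}$ for all $1\le p\le q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
Apply Lemma~\ref{lem:load} to the greedy spanner $H$, and let $x'_v=\min(x_v,\Delta)$. Since $d_H(v)\le\Delta$, we have $d_H(v)\le y_v+x'_v+1$. Also $\|x'\|_1\le n$ and $\|x'\|_\infty\le\Delta$, so $\|x'\|_p\le n^{1/p}\Delta^{1-1/p}$. The triangle inequality completes the proof.
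\end{proof}

\section{Future Work}

We have shown that the endpoint $q_k$ is optimal for $k\in\{3,5,7\}$, and it is open whether this holds for other $k\ge4$. The examples would have to be unbalanced, so the girth conjecture in its usual form does not seem to supply them. There is also an algorithmic question. Every spanner of a connected graph has $\ell_p$-norm at least $n^{1/p}$, so for $p\le q_k$ the greedy spanner, apart from one forest, costs at most $n^{1/k}+2$ times the optimum. Can an efficient algorithm control the forest as well, and so give an $\tilde O(n^{1/k})$-approximation throughout this range?

\appendix

\section{Tightness of the Upper Bounds}\label{app:tight}

A graph with unit lengths and girth at least $2k+1$ is its own only $(2k-1)$-spanner. The examples below therefore apply to every spanner construction. We start with Theorem~\ref{thm:forest}, using the classical extremal graphs for the unbalanced Moore bound.

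\begin{theorem}\label{thm:tight}
For each $k\in\{2,3,5,7\}$ there are arbitrarily large $n$-vertex graphs $H$ of girth at least $2k+1$ such that, for every set $F$ of at most $n$ edges,
\[
\|H-F\|_{q_k}\ge(1-o(1))\,n^{1/q_k+1/k}.
\]
If $k\in\{3,5,7\}$ and $p>q_k$ is fixed, the same graphs satisfy $\|H-F\|_p=\Omega(n^{1/p+1/k+\varepsilon})$ for some $\varepsilon=\varepsilon(k,p)>0$.
\end{theorem}
\begin{proof}
For $k=2$, take the point--line incidence graph of three-dimensional affine space over a field with $s$ elements. It has girth $6$. There are $s^3$ points, each on $s^2+s+1$ lines, and $n\sim s^4$. After $n$ edges are deleted, the points still have average degree $(1-o(1))s^2=(1-o(1))\sqrt n$.

Now let $k=2j+1\in\{3,5,7\}$, so that $1/q_k=j/k$. The incidence graph $H$ of a generalized $(k+1)$-gon of order $(s,t)$ is bipartite and has girth $2k+2$. One side, $L$, has $(1+s)\sum_{i=0}^j(st)^i$ vertices of degree $t+1$. The other has $(1+t)\sum_{i=0}^j(st)^i$ vertices of degree $s+1$. There are generalized quadrangles of order $(s,s^2)$ and hexagons of order $(s,s^3)$ for all prime powers $s$, and octagons of order $(s,s^2)$ whenever $s$ is an odd power of $2$; see~\cite{VM98}.

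In each of these families, as $s\to\infty$,
\[
n\sim s^jt^{j+1},\qquad|L|\sim ns/t,\qquad|E(H)|\sim sn,\qquad n^{1/k}\sim t\,(s/t)^{1/q_k}.
\]
In particular $|F|=o(|E(H)|)$. Applying~\eqref{eq:norms} to the degrees in $L$, we get
\[
\|H-F\|_p\ge(|E(H)|-n)\,|L|^{1/p-1}\sim t\,(ns/t)^{1/p}\sim n^{1/p+1/k}\,(t/s)^{1/q_k-1/p}.
\]
Both claims follow, since $t/s$ grows as a fixed positive power of $n$.
\end{proof}

Finally, consider Corollary~\ref{cor:degree} for fixed $k$ and an integer $\Delta$ with $n^{1/k}\le\Delta<n$. We pad both of the following examples with isolated vertices. A disjoint union of $\lfloor n/(\Delta+1)\rfloor$ stars, each with $\Delta$ leaves, has $\ell_p$-norm $\Omega(n^{1/p}\Delta^{1-1/p})$. For the other term, the girth conjecture asserts that there is a graph with $\lfloor n/2\rfloor$ vertices, girth at least $2k+1$, and $\Omega(n^{1+1/k})$ edges. Let $b=\lfloor n^{1/k}\rfloor$, discard edges until at most $bn/4$ remain, and split each vertex $v$ into $\lceil d(v)/b\rceil$ vertices of degree at most $b$. Splitting does not decrease the girth. The resulting graph has at most $n$ vertices, maximum degree at most $\Delta$, and $\Omega(n^{1+1/k})$ edges, so by~\eqref{eq:norms} its $\ell_p$-norm is $\Omega(n^{1/p+1/k})$.

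\end{document}
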